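\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vfi}{\varphi}
\newcommand{\fihat}{\hat{\varphi}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\large\bf Crystalline ground states from a constant field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of S\"ut\H o's theorem on the ground state
configurations (GSCs) of pair interactions with a nonnegative Fourier
transform of bounded support. The canonical, grand canonical and periodic-box
statements all follow from one two-line lemma: for a positive definite
interaction, a configuration whose field is constant is a ground state. The
threshold densities and their lattices follow from one elementary inequality.
One clause of the original theorem, uniqueness at the threshold among lattices
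{\em with a basis}, was not established by the original argument. We prove it
in dimension one, deduce it in dimension two from a recent Fourier
certificate, and disprove it in dimension five. In dimension three it contains
an open conjecture, and there we prove uniqueness only among Bravais lattices.
\end{abstract}
\maketitle

Few translation invariant interactions are known to have crystalline ground
states, especially in three dimensions \cite{BL}. S\"ut\H o \cite{Su1} found
a whole class of them: those whose Fourier transform is nonnegative and
vanishes beyond a wave number $K_0$. He later shortened the main part of the
proof and extended it to non-integrable interactions \cite{Su2}, which we do
not consider. Both proofs expand the energy of a perturbed crystal over the
reciprocal lattice. The lower bound on the energy density, and in \cite{Su1}
the periodic box, then take further computations. The constancy of the field
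of the crystal is obtained as an additional property.

Here we start from the constant field. All the minimizing properties then come
from a lemma in which neither a lattice nor a Fourier transform appears.
Periodic and aperiodic configurations are treated together. We also give
complete arguments for two steps that \cite{Su1} only sketches: the passage
from local to global stability, and the optimization over three-dimensional
lattices. The ideas have known sources. The square completed in the lemma
occurs, in Fourier variables, in \cite{Su1,Su2}, and the principle behind it
is that of the equilibrium measure in potential theory. The local to global
step goes back to Sewell \cite{Sew}. The optimal lattices are those of
Lagrange and Gauss \cite{CS}, and we find them by a layer argument in the
manner of Dirichlet \cite{Dir}.

One clause of \cite{Su1} has to be set apart. It says that at the threshold
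density the optimal Bravais lattice is the only {\em periodic} ground state.
The argument given there assumes that a reciprocal lattice vector shorter than
$K_0$ always raises the energy. For a lattice with a basis this fails when the
structure factor vanishes at that vector. (Cohen, Cohn and Viazovska
\cite{CCV} point out the same gap in a later argument by other authors.) Our
theorem replaces the clause by the exact criterion and contains the other
assertions of \cite{Su1}. What we can and cannot prove about the clause itself
is stated after the theorem.

{\em Definitions and notations.---}
Configurations in $\R^d$ have a bounded number of particles per unit ball.
As in \cite{Su2}, coinciding particles are counted with multiplicity, in
particular in unions. A finite configuration $R$ has $N_R$ particles, and its
energy $U(R)$ is the sum of $\vfi(r-r')$ over unordered pairs of distinct
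particles. The {\em field} of $X$ and the energy of $R$ in it are
\[
h_X(r)=\sum_{x\in X}\vfi(r-x),\quad U(R|X)=U(R)+\sum_{r\in R}h_X(r).
\]
We call $X$ a $\mu$GSC if, for all bounded $\Lambda$ and all finite $R$ in
$\Lambda$,
\begin{equation}\label{gsc}
U(R|X\setminus\Lambda)-\mu N_R\geq
U(X\cap\Lambda|X\setminus\Lambda)-\mu N_{X\cap\Lambda},
\end{equation}
and a GSC if this holds whenever $N_R=N_{X\cap\Lambda}$. Let $C$ be the
centered cube of side $L\to\infty$. The density and the energy density are
$\rho(X)=\lim N_{X\cap C}/L^d$ and $e(X)=\liminf U(X\cap C)/L^d$.

Let $B$ be a Bravais lattice with basis $a_\alpha$, let
$B^*=\{k: k\cdot B\subset2\pi\Z\}$, and let $q_{B^*}$ be the least nonzero
length in $B^*$. We call $B$ {\em admissible} if $q_{B^*}\geq K_0$. A
$B$-periodic configuration and its structure factor are
\[
X=\bigcup_{j=1}^J(B+y_j),\quad
s(k)=\frac1J\sum_{j=1}^Je^{-ik\cdot y_j}\quad(k\in B^*).
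\]
A period cell is a half-open parallelepiped $\Lambda$, of volume $V$, spanned
by positive integer multiples of the $a_\alpha$. If $P$ is the lattice
generated by these multiples, $U_\Lambda$ denotes the energy formed with
$\vfi_\Lambda=h_P$ in place of $\vfi$, and
\[
\mu_\Lambda=\mu+\tfrac12\Big[\vfi(0)-V^{-1}\sum_{k\in P^*}\fihat(k)\Big].
\]
Here $\fihat(k)=\int\vfi(r)e^{-ik\cdot r}\dd r$. Finally, put
\[
e_\rho=\tfrac12\rho[\rho\fihat(0)-\vfi(0)],\qquad
\mu_\rho=\rho\fihat(0)-\tfrac12\vfi(0).
\]

{\em THEOREM. Let $\vfi$ and $\fihat$ be integrable and continuous, with
$\fihat(k)=\fihat(-k)\geq0$ and $\fihat(k)=0$ for $|k|\geq K_0$.

(i) Let $X$, of density $\rho$, be a finite union of translates of admissible
lattices, not necessarily the same. Then $h_X\equiv\rho\fihat(0)$, $X$ is a
GSC, and $e(X)=e_\rho$ is the least energy density at density $\rho$. If $X$
is $B$-periodic with $B$ admissible, then on each period cell $X\cap\Lambda$
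minimizes $U_\Lambda$ at fixed particle number.

(ii) The densities of admissible lattices fill an interval
$[\rho_d,\infty)$, where
\[
\rho_1=\frac{K_0}{2\pi},\quad
\rho_2=\frac{\sqrt3K_0^2}{8\pi^2},\quad
\rho_3=\frac{K_0^3}{8\sqrt2\pi^3}.
\]
For $d=1,2,3$ the admissible lattice $B_d$ of density $\rho_d$ is unique up to
congruence: it is the uniform chain, the triangular lattice and the bcc
lattice. The fcc, simple hexagonal, simple cubic and hcp lattices are GSCs
when $\rho(\pi/K_0)^3$ is at least $1/(6\sqrt3)$, $\sqrt3/16$, $1/8$ and
$4/(3\sqrt3)$, respectively. If $\fihat(k)>0$ for $0<|k|<K_0$, a $B$-periodic
configuration of density $\rho\geq\rho_d$ is a GSC if and only if
\begin{equation}\label{gap}
s(k)=0\quad\text{for all }k\in B^*,\ 0<|k|<K_0.
\end{equation}
In that case, for $d\leq3$, $B_d$ is the only Bravais GSC of density $\rho_d$.

(iii) The configuration $X$ of (i) is a $\mu$GSC for $\mu=\mu_\rho$, and
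$e(X)-\mu\rho=-\frac12\rho^2\fihat(0)$ is the minimum of $e(Y)-\mu\rho(Y)$
over configurations $Y$ of any density. In the periodic case of (i),
$X\cap\Lambda$ minimizes $U_\Lambda(R)-\mu_\Lambda N_R$.}

If $\fihat(0)>0$, the condition in (iii) reads
$\rho=[\mu+\vfi(0)/2]/\fihat(0)$, as in \cite{Su1}. Admissibility is described
there as equivalent to $\rho(B)\geq\rho_d$. For $d\geq2$ it is stronger, and
it is the hypothesis that both proofs use. Simple hexagonal means
$c/\ell=\sqrt3/2$ and hcp means $c/\ell=\sqrt{8/3}$, where $\ell$ is the side
and $c$ the height of the hexagonal cell.

For lattices with a basis we add the following.

{\em PROPOSITION. Suppose also that $\fihat(k)>0$ for $0<|k|<K_0$. For
$d=1,2$, every periodic GSC of density $\rho_d$ is congruent to $B_d$.}

The case $d=2$ relies on a computer-assisted result \cite{OAI}, which is used
nowhere else. For $d=5$ the statement is false, as the example below shows.
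{\em For $d=3$ we do not prove it.} It would imply that no periodic
configuration of density below $\rho_3$ satisfies (\ref{gap}), because
compressing one to density $\rho_3$ would give a GSC other than $B_3$. That is
the periodic case of the conjecture that bcc is the stealthiest configuration
in $\R^3$ \cite{TZS}, which is listed as unproved in \cite{CCV}.

{\em Example.---}
Let $d=5$ and $K_0=2\pi\sqrt2$. Korkine and Zolotareff proved that among
lattices in $\R^5$ with minimal distance at least $\sqrt2$ the least cell
volume is $2$ \cite{KZ}. Applied to $B^*/2\pi$, this gives $\rho_5=2$. Now let
\[
B=\Big\{(x,z):x\in\Z^4,\ z-\tfrac12\textstyle\sum x_i\in\Z\Big\},
\]
$y=(\frac12,\frac12,\frac12,\frac12,t)$ with $0<t<\frac12$, and
$X=B\cup(B+y)$. Then $\rho(X)=2$. The lattice $B^*/2\pi$ consists of the
$(\eta,m)$ with $m\in\Z$ and $\eta\in\Z^4+\frac m2(1,1,1,1)$. Its only nonzero
vectors shorter than $\sqrt2$ are the first four coordinate vectors and their
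negatives. At the corresponding $k$ we have $e^{-ik\cdot y}=-1$, so
(\ref{gap}) holds and $X$ is a GSC. Since $2y\notin B$, it is not a Bravais
lattice. For $t=\frac14$ this is the structure $D_5^+(\frac12)$ of \cite{CKS}.

{\em LEMMA. Let energies be formed with a real, even, positive definite
function $w$. Let $Z$ be a finite or infinite configuration such that
$\sum_{z\in Z}w(r-z)$ converges absolutely to the same value $h$ for all $r$.
Then, for every finite part $A$ of $Z$,
\[
E(R)=U(R|Z\setminus A)-[h-\tfrac12w(0)]N_R
\]
is minimized over all finite $R$ by $R=A$.}

{\em Proof of the lemma.---}
Write $\langle R,A\rangle=\sum_{r\in R}\sum_{a\in A}w(r-a)$ and extend
bilinearly. Then $U(R)=\frac12\langle R,R\rangle-\frac12w(0)N_R$, and the
interaction of $R$ with $Z\setminus A$ is $hN_R-\langle R,A\rangle$. Hence
\[
E(R)=\tfrac12\langle R-A,R-A\rangle-\tfrac12\langle A,A\rangle\geq E(A).
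\]

{\em Proof of the theorem.---}
We first settle convergence, by the device of Plancherel and P\'olya
\cite{PP}. Write $\vfi=\vfi*\psi$, where $\psi$ is a Schwartz function with
$\hat\psi=1$ on $|k|\leq K_0$. Then
$\Phi(r)=\max_{|u|\leq1}|\vfi(r+u)|$ is integrable, being at most the
convolution of $|\vfi|$ with the same local maximum of $|\psi|$. Bounding
$|\vfi(r-x)|$ by the mean of $\Phi$ on the unit ball around $r-x$ gives, for
all $r$ and $t\geq0$,
\begin{equation}\label{tail}
\sum_{x\in X,\,|r-x|\geq t}|\vfi(r-x)|\leq c_X\int_{|u|\geq t-1}\Phi(u)\dd u .
\end{equation}
So fields converge absolutely and are bounded and continuous. Moreover, only
$O(tL^{d-1})$ particles of a configuration $Y$ lie within distance $t$ of the
boundary of $C$. Letting $L\to\infty$ and then $t\to\infty$ in (\ref{tail}),
we get
\begin{equation}\label{surf}
U(Y\cap C|X\setminus C)=U(Y\cap C)+o(L^d).
\end{equation}
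The case $Y=X$ shows that $e(X)$ is $\frac12\rho(X)$ times the mean of
$h_X-\vfi(0)$ over the particles of $X$, whenever this mean exists.

If $X$ is $B$-periodic, so is $h_X$. Termwise integration over a cell gives
its Fourier coefficients, $\rho(X)\fihat(k)s(k)$. Only finitely many are
nonzero, so
\begin{equation}\label{field}
h_X(r)=\rho(X)\sum_{k\in B^*}\fihat(k)s(k)e^{ik\cdot r}.
\end{equation}

{\em (i), (iii)} For a translate of an admissible lattice only $k=0$
contributes to (\ref{field}). Fields and densities add, so
$h_X\equiv\rho\fihat(0)$ and $e(X)=e_\rho$. Since $\fihat\geq0$, $\vfi$ is
positive definite. The lemma with $w=\vfi$, $Z=X$ and $A=X\cap\Lambda$ is
exactly (\ref{gsc}) for $\mu=\mu_\rho$. Thus $X$ is a $\mu$GSC and a GSC.
Taking $\Lambda=C$ and $R=Y\cap C$ in (\ref{gsc}), and using (\ref{surf}),
\[
e(Y)-\mu\rho(Y)\geq e_\rho-\mu\rho=-\tfrac12\rho^2\fihat(0).
\]
This contains both statements on the energy density.

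On a period cell, (\ref{field}) for the lattice $P$ shows that
$\vfi_\Lambda$ is even and positive definite, and that
$\mu_\Lambda=\rho\fihat(0)-\frac12\vfi_\Lambda(0)$ when $\mu=\mu_\rho$. The
field of $X\cap\Lambda$ for the interaction $\vfi_\Lambda$ is $h_X$. The lemma
with $w=\vfi_\Lambda$ and $Z=A=X\cap\Lambda$ gives both statements on
$U_\Lambda$.

{\em (ii)} Take $K_0=1$. Since $(2\pi)^d\rho(B)$ is the cell volume $\Omega$
of $B^*$, we minimize $\Omega$ subject to $q_{B^*}\geq1$. Compression
preserves admissibility, so all densities above the minimum occur. For $d=1$
the minimum is $\Omega=1$. For $d>3$ it is attained because the lattices with
$q_{B^*}\geq1$ and $\Omega$ below a given bound form a compact set (Mahler's
theorem \cite{Mah}).

For $d=2,3$ let $u$ be a shortest nonzero vector of $B^*$, and $v$ a shortest
one not parallel to $u$, with $\tau=u\cdot v\geq0$. Put $a=|u|^2$ and
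$b=|v|^2$. Then $1\leq a\leq b$, and $|v-u|\geq|v|$ gives $\tau\leq a/2$. The
cell area $S$ of $\Gamma=\Z u+\Z v$ and the circumradius $r_0$ of the triangle
$0,u,v$ satisfy $S^2=ab-\tau^2$ and $4S^2r_0^2=ab(a+b-2\tau)$. Therefore
\begin{equation}\label{key}
S^2(b-r_0^2)=b\Big[\frac{a(3b-a)}4+\tau\Big(\frac a2-\tau\Big)\Big]
\geq\frac12,
\end{equation}
with equality only for $a=b=1$ and $\tau\in\{0,\frac12\}$.

Copies of this triangle with vertices in $\Gamma$ tile the plane of $\Gamma$.
A convex combination $p=\sum\lambda_ip_i$ of the vertices of a copy with
circumcenter $o$ obeys $\sum\lambda_i|p-p_i|^2=r_0^2-|p-o|^2$. So the distance
from any point of the plane to $\Gamma$ is at most $r_0$, with equality only
at circumcenters. By (\ref{key}), $r_0<|v|$. A point of $B^*$ in this plane
thus differs from a point of $\Gamma$ by a vector shorter than $v$, that is,
by an element of $\Z u$. Hence $B^*$ meets the plane exactly in $\Gamma$.

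For $d=2$ we get $\Omega^2=ab-\tau^2\geq\frac34$, with equality only for
$a=b=1$, $\tau=\frac12$. Then $B^*$ and $B$ are triangular. For $d=3$, $B^*$
is a stack of translates of $\Gamma$ at some spacing $H$. The layer next to
$\Gamma$ has a vector of squared length at most $r_0^2+H^2$, and this length
is at least $|v|$. By (\ref{key}),
\[
\Omega^2=S^2H^2\geq S^2(b-r_0^2)\geq\tfrac12 .
\]
Equality requires square or triangular layers of side $1$, each lying over
circumcenters of the previous one at nearest neighbor distance $1$. Both
stackings are the fcc lattice, so $B$ is bcc. This gives $\rho_1,\rho_2,\rho_3$.

For cube edge $\ell$, the pair $(q_{B^*},\rho)$ is $(2\pi/\ell,1/\ell^3)$ for
the simple cubic and $(2\sqrt3\pi/\ell,4/\ell^3)$ for the fcc lattice. A
hexagonal lattice has $q_{B^*}=\min\{4\pi/(\sqrt3\ell),2\pi/c\}$ and
$\rho=2/(\sqrt3\ell^2c)$, and hcp is a union of two translates of one. Setting
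$q_{B^*}=K_0$ gives the four listed densities, and (i) applies.

If (\ref{gap}) holds, $h_X$ is constant by (\ref{field}), and the lemma makes
$X$ a GSC. Conversely, let $X$ be a periodic GSC of density $\rho\geq\rho_d$,
and $Y$ an admissible lattice of that density. Deleting particles from
$Y\cap C$, or adding particles of $X\cap C$, we obtain after $o(L^d)$ steps an
$R$ with $N_R=N_{X\cap C}$. By (\ref{tail}) each step changes the energy by a
bounded amount. So (\ref{gsc}) and (\ref{surf}) give $e(X)\leq e(Y)=e_\rho$.
On the other hand, averaging (\ref{field}) over the $y_j$ gives
\[
e(X)=e_\rho+\tfrac12\rho^2\sum_{0\neq k\in B^*}\fihat(k)|s(k)|^2 .
\]
If $\fihat>0$ on $0<|k|<K_0$, (\ref{gap}) follows. For a Bravais lattice
$|s|=1$, so (\ref{gap}) is admissibility. The theorem is proved.

{\em Proof of the proposition.---}
Take $K_0=1$, and let $X$ be periodic, of density $\rho_d$, and satisfy
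(\ref{gap}).

For $d=1$ the period is $2\pi J$. With $z_j=e^{-iy_j/J}$, (\ref{gap}) says
that $\sum_jz_j^m=0$ for $0<m<J$. By Newton's identities
$\prod_j(z-z_j)=z^J-{\rm const}$, so the particles are equally spaced (compare
\cite{Fan}).

For $d=2$ we use Theorem 1.1 of \cite{OAI}: there is a real radial Schwartz
function $f$ on $\R^2$, with $f(0)=2/\sqrt3$ and $f(k)\leq0$ for $|k|\geq1$,
whose transform $F(r)=\int f(k)e^{ik\cdot r}\dd k$ satisfies $F\geq0$ and
$F(0)=1$. The first step is the Cohn--Elkies argument \cite{CE} in the form
given in \cite{CCV}. The cell of $B^*$ has area $\sqrt3/(2J)$, so for a
Schwartz function $g$ with transform $G$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{k\in B^*}|s(k)|^2g(k)=\frac2{\sqrt3J}\sum_{j=1}^J\sum_{x\in X}G(x-y_j).
\end{equation}
For $g=f$ the left side is at most $2/\sqrt3$ and the right side is at least
$2/\sqrt3$. Hence $f(k)=0$ whenever $k\neq0$ and $s(k)\neq0$, and $F$ vanishes
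at the difference of any two distinct particles. In particular no particles
coincide. All these zeros, except those of $f$ on $|k|=1$, are local extrema.
So (\ref{poisson}) for $g=k\cdot\nabla f$, $G=-2F-r\cdot\nabla F$, reduces to
\[
f'(1)\sum_{k\in B^*,\,|k|=1}|s(k)|^2=-\frac4{\sqrt3},
\]
where $f'$ is the radial derivative. This applies also to $X=B_2$, for which
the sum is $6$. The sum is therefore $6$ for every $X$ in question.

Put $s=0$ outside $B^*$, and let $I$ be a half-open arc of $60^\circ$ on the
unit circle. Its chords are shorter than $1$. By (\ref{gap}) the functions
$e^{ik\cdot x}$, $k\in I\cap B^*$, are orthonormal for the average over the
$y_j$. Bessel's inequality for the function $1$ gives
$\sum_{k\in I}|s(k)|^2\leq1$. Six rotated copies of $I$ partition the circle,
so equality holds, and
\[
\sum_{k\in I}s(k)e^{ik\cdot x}=1\qquad(x\in X).
\]
Choose a unit vector $q$ with $s(q)\neq0$, and let $q',q''$ be its rotations
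by $60^\circ$ and $120^\circ$. Comparing the arcs $[q,q')$ and $(q,q']$ gives
$s(q)e^{iq\cdot x}=s(q')e^{iq'\cdot x}$ on $X$. Thus $s(q')\neq0$ and
$e^{i(q'-q)\cdot x}$ is constant on $X$. Likewise $e^{i(q''-q')\cdot x}$ is
constant on $X$. The vectors $q'-q$ and $q''-q'$ generate a triangular lattice
of side $1$, so $X$ lies in a congruent copy of $B_2$. Being periodic, of
density $\rho_2$ and without multiple points, $X$ is the whole copy.

In summary, a constant field and positive definiteness account for all the
ground state properties in \cite{Su1}, and the inequality (\ref{key})
determines the threshold lattices. Uniqueness at the threshold among all
periodic configurations holds for $d=1,2$ and fails for $d=5$. Whether a
three-dimensional lattice with a basis can compete with bcc remains open.

\end{document}
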